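\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\g}{\mathfrak g}
\title{Wolf's Homogeneity Conjecture for Closed Manifolds:\\ Flatness, Splitting and Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Wolf's Homogeneity Conjecture for closed aspherical manifolds, and show that local homogeneity is not needed there: a closed aspherical Riemannian manifold whose deck transformations have constant displacement is a flat torus. For any closed $n$-manifold, constant displacement implies $b_1\le n$, with equality only for flat tori. For a closed locally homogeneous manifold whose universal cover has nonzero Euler characteristic, it forces the cover to split isometrically as $\R^{b_1}\times F$ with $F$ compact. This reduces the conjecture for such manifolds to finite fundamental groups. Finally, the conjecture holds for all closed manifolds of dimension at most four, so the five-dimensional example of Yan and Zhang is a closed counterexample of least dimension.
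\end{abstract}

\section{Introduction and the main theorems}

The \emph{displacement} of an isometry $\gamma$ of a connected Riemannian manifold $M$ is the function
\[
\delta_\gamma(x)=d(x,\gamma x).
\]
If it is constant, $\gamma$ is called a \emph{Clifford--Wolf} (CW) isometry. A \emph{CW group} is a group of such isometries.

Let $M$ be simply connected and let $N=\Gamma\backslash M$ be a Riemannian quotient. Wolf \cite{W60,W62} showed that
\begin{equation}\label{eq:central}
N\text{ is homogeneous}\iff\text{the centralizer of $\Gamma$ in $\Isom(M)$ is transitive},
\end{equation}
and that $\Gamma$ is then a CW group. His \emph{Homogeneity Conjecture} asserts that, conversely, $N$ is homogeneous whenever $M$ is homogeneous and $\Gamma$ is a CW group.

The conjecture is true for symmetric spaces \cite{W62,Ozols}. It is also true in nonpositive curvature and in the absence of focal points \cite{W64,Druetta}, for transitive semisimple groups without compact factors \cite{DMW}, and for transitive exponential solvable groups \cite{W17}. Further cases are collected in \cite{Wsurvey}. Xu and Deng \cite{XD} disproved it with left-invariant metrics on $\mathrm{Sp}(2)$. Yan and Zhang \cite{YZ} then found normal homogeneous counterexamples, the smallest being a quotient of the five-dimensional Stiefel manifold $\SO(4)/\SO(2)$. The examples in both papers are closed, with finite fundamental group. It is natural to ask how much of the conjecture survives for closed manifolds with infinite fundamental group, and in which dimension closed counterexamples begin.

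The first question is close to the Hopf conjecture, proved by Burago and Ivanov \cite{BI}, that a Riemannian torus without conjugate points is flat. On a torus, the deck group is CW exactly when every point lies on a shortest closed curve of every free homotopy class. This holds if there are no conjugate points. It is a priori much weaker, since it concerns only countably many directions at each point and does not say that the closed curves lift to globally minimizing geodesics. Innami \cite{Innami} proved that a two-torus foliated by closed geodesics in every nontrivial class is flat.

We now state the results. Throughout, $N$ is a closed connected Riemannian manifold of dimension $n\ge1$, with universal cover $M$, deck group $\Gamma$ and first Betti number $b$. The first theorem assumes no local symmetry and no curvature condition.

\begin{theorem}\label{thm:flat}
Suppose that $\Gamma$ is a CW group or, more generally, that
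\begin{equation}\label{eq:osc}
\text{for each $\varepsilon>0$,}\qquad \sup\delta_\gamma-\inf\delta_\gamma\le\varepsilon\quad\text{for all but finitely many }\gamma\in\Gamma .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item We have $b\le n$, and $b=n$ if and only if $N$ is a flat torus.
\item If $N$ is aspherical, then $N$ is a flat torus.
\end{enumerate}
In particular, the Homogeneity Conjecture holds for closed aspherical manifolds.
\end{theorem}

If $b\le n-2$, constant displacement alone cannot give homogeneity: take the product of a flat $b$-torus and a sphere with an arbitrary metric. When $M$ is homogeneous, however, it still gives a splitting of Cheeger--Gromoll type. A homogeneous $M$ has the homotopy type of a closed manifold, so $\chi(M)$ is defined.

\begin{theorem}\label{thm:split}
Suppose that $M$ is homogeneous, $\chi(M)\ne0$ and $\Gamma$ is a CW group.
\begin{enumerate}[label=(\roman*)]
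\item The manifold $M$ is isometric to $\R^b\times F$, with $F$ compact and homogeneous.
\item The group $\Gamma$ acts on $\R^b$ by translations, and on $F$ through a finite CW group $\Gamma_F$. The manifold $N$ is homogeneous if and only if $\Gamma_F\backslash F$ is homogeneous.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:four}
Suppose that $M$ is homogeneous and $\Gamma$ is a CW group. Then $n-b\ne1$. If $n\le4$, or if $n-b\in\{0,2,4\}$, then $N$ is homogeneous. On the other hand, in every dimension $n\ge5$ there is a closed counterexample to the conjecture with $n-b=5$.
\end{theorem}

Among the values $n-b\le4$, this leaves undecided only $n-b=3$ with $b\ge2$.

Several ideas come from earlier work. Lemma~\ref{lem:return} and Proposition~\ref{prop:field} adapt standard arguments about Aubry sets \cite{Mather,Fathi}. In that language, \eqref{eq:osc} forces every Aubry set to project onto $N$; compare \cite{AABZ}, where the absence of conjugate points is the hypothesis. Eilat and Klartag \cite{EK} use an odd map of spheres in a similar way for isometrically embedded Euclidean nets. The last step in the proof of Theorem~\ref{thm:flat}\,(i) is the integral argument of \cite{BI}, so we do not obtain an independent proof of the Hopf conjecture. The description of bounded elements in Lemma~\ref{lem:tits} is due to Tits \cite{Tits}; see also \cite{XN}.

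Section~2 constructs a family of minimizing geodesics for each cohomology class and proves Theorem~\ref{thm:flat}. Section~3 proves Theorem~\ref{thm:split}, by showing that a failure of splitting would force nonlinear semialgebraic functions to take integer values on a lattice. Section~4 treats $\R\times\SU(2)$ and proves Theorem~\ref{thm:four}.

\section{Equivariant functions and proof of Theorem 1.1}

Fix $o\in M$ and put $H=\Hom(\Gamma,\R)=H^1(N;\R)$. A continuous function $u$ on $M$ has \emph{period} $p\in H$ if $u(\gamma x)=u(x)+p(\gamma)$ for all $\gamma$ and $x$. Primitives of harmonic forms give smooth functions $f_p$ of period $p$ that depend linearly on $p$. Any function of period $p$ differs from $f_p$ by a bounded function.

Let $\|p\|$ be the least Lipschitz constant of a function of period $p$. The minimum exists by the Arzel\`a--Ascoli theorem, and it defines a norm on $H$. For $\|p\|=1$, let $\mathcal L_p$ be the set of $1$-Lipschitz functions of period $p$. If $u\in\mathcal L_p$ and $c$ is a unit speed path, the \emph{defect}
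\[
(t-s)-\bigl(u(c(t))-u(c(s))\bigr)
\]
of $c|_{[s,t]}$ is nonnegative and additive under subdivision. A \emph{line} is a complete geodesic that minimizes between any two of its points.

\begin{lemma}\label{lem:return}
If $\|p\|=1$, there are $\gamma_k\in\Gamma$ and $x_k\in M$ with
\[
p(\gamma_k)\to\infty,\qquad \delta_{\gamma_k}(x_k)-p(\gamma_k)\to0 .
\]
\end{lemma}
\begin{proof}
Suppose that $p(\gamma)\le a\,\delta_\gamma(o)$ for all $\gamma$, where $0<a<1$. Then
\[
x\longmapsto\inf_{\gamma}\bigl(a\,d(x,\gamma o)+p(\gamma)\bigr)
\]
is finite, $a$-Lipschitz and of period $p$, contrary to $\|p\|=1$. Hence for every $\eta\in(0,1)$ some $\beta\in\Gamma$ satisfies $p(\beta)>(1-\eta)\delta_\beta(o)$. Fix $u\in\mathcal L_p$. Joining $o,\beta o,\beta^2o,\dots$ by minimizing segments gives an infinite path $c$ whose average defect per unit length is less than $\eta$.

Given $\varepsilon>0$, cover $N$ by $m$ sets of diameter less than $\varepsilon$, and take $\eta<\varepsilon^2/m$. Some piece of $c$ of length $m/\varepsilon$ has defect less than $\varepsilon$. Among $m+1$ equally spaced points on this piece, two project to the same set. So there are $s,t$ and $\gamma\in\Gamma$ with $t-s\ge1/\varepsilon$ and $d(c(t),\gamma c(s))<\varepsilon$. For $x=c(s)$ we obtain
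\[
t-s-2\varepsilon\le u(\gamma x)-u(x)=p(\gamma)\le\delta_\gamma(x)\le t-s+\varepsilon .
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:field}
Assume \eqref{eq:osc}. For $\|p\|=1$, the set $\mathcal L_p$ consists of a single $C^1$ function $u_p$, up to additive constants. Its gradient $\xi_p$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $|\xi_p|=1$, and the geodesic $c$ with $c'(0)=\xi_p(x)$ satisfies $u_p(c(s))=u_p(x)+s$ for all $s\in\R$.
\item The vector $\xi_p(x)$ is continuous in $(p,x)$, and $\xi_{-p}=-\xi_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\gamma_k$ from Lemma~\ref{lem:return} and fix \emph{any} $x\in M$. By \eqref{eq:osc}, $\delta_{\gamma_k}(x)-p(\gamma_k)\to0$. For every $u\in\mathcal L_p$, this number is the defect of a minimizing segment from $x$ to $\gamma_kx$, and also of one from $\gamma_k^{-1}x$ to $x$. The lengths of these segments tend to infinity. Passing to a subsequence and joining the two limiting rays, we get a unit speed path $c\colon\R\to M$ with $c(0)=x$ and
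\[
u(c(s))=u(x)+s\qquad(s\in\R,\ u\in\mathcal L_p).
\]
As $u$ is $1$-Lipschitz, $c$ is a line. Moreover,
\[
u(x)+1-d(y,c(1))\le u(y)\le u(x)-1+d(y,c(-1))\qquad(y\in M).
\]
Since $c$ is a line, both bounds are smooth near $x$. At $x$ they have the same value and the same gradient $c'(0)$. Thus every $u\in\mathcal L_p$ is differentiable at $x$ with gradient $c'(0)$. This proves uniqueness up to constants, and (i).

Let $(p_j,x_j)\to(p,x)$, and normalize $u_{p_j}(o)=0$. Along a subsequence, $u_{p_j}$ converges locally uniformly to some $u\in\mathcal L_p$, and $\xi_{p_j}(x_j)$ converges to a unit vector $\xi$. By (i), $u$ grows at unit rate along the geodesic tangent to $\xi$. Hence $\xi=\xi_p(x)$, which proves continuity. Finally, $-u_p\in\mathcal L_{-p}$.
\end{proof}

\begin{lemma}\label{lem:fc}
Under \eqref{eq:osc}, the commutator subgroup of $\Gamma$ is finite, and $\Gamma$ contains $\Z^b$ with finite index.
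\end{lemma}
\begin{proof}
We may assume $\Gamma$ infinite. The elements of bounded displacement form a subgroup with finite complement, hence all of $\Gamma$. The conjugates of a given $\gamma$ move $o$ by at most $\sup\delta_\gamma$, so there are finitely many of them. Since $\Gamma$ is finitely generated, its centre has finite index. By Schur's theorem the commutator subgroup is finite, and so the centre has rank $b$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:flat}.}

\emph{The inequality.} For each $x$, the map $p\mapsto\xi_p(x)$ is a continuous odd map $S^{b-1}\to S^{n-1}$. The Borsuk--Ulam theorem gives $b\le n$. Assume now that $b=n$. Then the map is onto, since otherwise it would miss an antipodal pair and yield an odd map $S^{n-1}\to S^{n-2}$. Thus \emph{every unit tangent vector of $M$ has the form $\xi_p(x)$}.

\emph{Flatness.} Give $H^*$ the dual norm. John's theorem \cite{Ball}, applied to the ellipsoid of largest volume in its unit ball, provides $p_i\in H$ with $\|p_i\|=1$ and numbers $\lambda_i>0$ such that
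\[
\sum_i\lambda_i=n,\qquad \sum_i\lambda_i\,p_i(y)^2\ge\|y\|^2\quad(y\in H^*).
\]
Define $\Phi\colon M\to H^*$ by $p(\Phi(x))=f_p(x)$. Let $c$ be a unit speed geodesic, and put $y_T=(\Phi(c(T))-\Phi(c(0)))/T$. These vectors are bounded. Writing $c'(0)=\xi_p(c(0))$, we have $p(y_T)\to1$ by Proposition~\ref{prop:field}\,(i). Hence $\liminf\|y_T\|\ge1$.

The functions $\varphi_i(w)=\langle\xi_{p_i},w\rangle$ descend to the unit tangent bundle of $N$. Their averages $A_T\varphi_i$ along the geodesic flow satisfy
\[
A_T\varphi_i(c'(0))=\frac{u_{p_i}(c(T))-u_{p_i}(c(0))}{T}=p_i(y_T)+O(1/T).
\]
Therefore $\liminf\sum_i\lambda_i(A_T\varphi_i)^2\ge1$ at every point. Use the Liouville probability measure, for which $\int\varphi_i^2=1/n$. By the mean ergodic theorem, $A_T\varphi_i$ converges in $L^2$ to the orthogonal projection $\varphi_i^*$ of $\varphi_i$ on the invariant functions. Fatou's lemma gives
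\[
1\le\sum_i\lambda_i\int(\varphi_i^*)^2\le\sum_i\lambda_i\int\varphi_i^2=1 .
\]
So $\varphi_i=\varphi_i^*$ almost everywhere, and by continuity $\varphi_i$ is invariant under the flow. Thus $u_{p_i}$ is affine along every geodesic. It is therefore smooth, and $du_{p_i}$ is a parallel one-form on $N$ in the class $p_i$. The $p_i$ span $H$, so $N$ has $n$ independent parallel one-forms and is a flat torus. The converse in (i) is clear.

\emph{The aspherical case.} Here $\Gamma$ is torsion-free, so $\Gamma\cong\Z^b$ by Lemma~\ref{lem:fc}. Then $N$ is homotopy equivalent to the $b$-torus. Hence $b=n$, and (i) applies.
\qed

\section{Bounded Killing fields and the splitting theorem}

In this section $M$ is homogeneous and $\Gamma$ is a CW group. Let $G=\Isom(M)^0$, which has finite index in $\Isom(M)$. Let $K\subset G$ be the isotropy group at $o$, let $U\supset K$ be a maximal compact subgroup of $G$, and put
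\[
\Sigma=U\cdot o=U/K .
\]
The groups $K$ and $U$ are connected. The manifold $G/U$ is contractible, and $M\to G/U$ is a bundle with fibre $\Sigma$. So $\Sigma$ is simply connected and homotopy equivalent to $M$. By Lemma~\ref{lem:fc}, $\Z^b$ acts freely and cocompactly on $G/U$, whence
\begin{equation}\label{eq:dim}
\dim\Sigma=n-b .
\end{equation}
We identify the Lie algebra $\g$ of $G$ with the space of Killing fields.

For the rest of the section assume $\chi(M)\ne0$. By the Hopf--Samelson theorem \cite{HS}, this means that $K$ contains a maximal torus of $U$.

\begin{lemma}\label{lem:compact}
Either $G$ has no nontrivial compact normal subgroup, or $M$ is a Riemannian product $F_0\times M'$, with $F_0$ compact and of positive dimension, whose two foliations are preserved by all isometries.
\end{lemma}
\begin{proof}
A compact central subgroup of $G$ lies in the centre of $U$. It therefore lies in every maximal torus of $U$, hence in $K$, and so is trivial. Let $D$ be the largest compact connected normal subgroup of $G$. If $D=1$, every compact normal subgroup is finite, hence central, hence trivial.

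Suppose $D\ne1$. The connected centre of $D$ is a normal torus, so it is central in $G$ and trivial. Thus $D$ is semisimple, and $\g=\mathfrak d\oplus\g'$ as a sum of ideals. Having maximal rank in $\mathfrak u=\mathfrak d\oplus(\mathfrak u\cap\g')$, the algebra $\mathfrak k$ splits as $(\mathfrak k\cap\mathfrak d)\oplus(\mathfrak k\cap\g')$. So $M=F_0\times M'$ as a homogeneous space, with $F_0=D\cdot o$. A maximal torus of $D$ contained in $K$ fixes $T_oM'$ pointwise and fixes no nonzero vector of $T_oF_0$. The two spaces are therefore orthogonal, and the metric is a product. Finally, $D$ is normal in $\Isom(M)$.
\end{proof}

Until the end of Proposition~\ref{prop:euclid} we assume the first alternative, and we replace $\Gamma$ by $\Gamma\cap G$. This does not change $b$. Put
\[
V=\{v\in\g:\Ad(G)v\text{ is bounded}\}.
\]
We include a proof of the form of Tits' theorem that we need.

\begin{lemma}[\cite{Tits}]\label{lem:tits}
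The space $V$ is an abelian ideal, and $\exp$ maps it isomorphically onto a closed subgroup. Every $\gamma\in G$ of bounded displacement lies in $Z(G)\exp V$.
\end{lemma}
\begin{proof}
The ideal $V$ has an $\Ad(G)$-invariant inner product. So $[V,V]$ is a compact semisimple ideal, and must vanish. The closure of $\exp V$ is a connected abelian normal subgroup. Its maximal torus is normal in $G$, hence trivial. The closure is thus a vector group, and the first assertion follows.

The conjugacy class of $\gamma$ is relatively compact. Hence $G$ acts by conjugation, with bounded orbits, on the linear span of the operators $\Ad(g\gamma g^{-1})$, $g\in G$. Let $J$ be the kernel of this action. Then $\Ad(G)$ is bounded on $\g/\mathfrak j$. The map $h\mapsto h\gamma h^{-1}\gamma^{-1}$ is a homomorphism $J\to Z(G)$ with relatively compact image, so it is trivial. Thus every conjugate of $\gamma$ centralizes $J$. For $X\in\g$, the identity
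\[
\Ad(g)(1-\Ad\gamma)X=\bigl(1-\Ad(g\gamma g^{-1})\bigr)\Ad(g)X
\]
now shows that $(1-\Ad\gamma)X\in V$, because the right side depends only on $\Ad(g)X$ modulo $\mathfrak j$.

Consequently $g\gamma g^{-1}=\exp(a(g))\gamma$ for a bounded cocycle $a\colon G\to V$. The affine isometric action $y\mapsto\Ad(g)y+a(g)$ has a bounded orbit, hence a fixed point $y_0$. Then $\exp(y_0)\gamma$ is central.
\end{proof}

Write $V=V_0\oplus W$, where $V_0$ is the centre of $\g$ and $W=[\g,V]=[\g,W]$. For $p\in H$ define the one-form $\alpha_p=\|p\|\,du_{p/\|p\|}$, with $\alpha_0=0$. It is continuous in $p$ and has constant length $\|p\|$.

\begin{lemma}\label{lem:lattice}
The group $\Lambda=\{v\in V:\exp v\in\Gamma\}$ is a lattice in $V$, so each $p\in H$ determines a linear form on $V$, again written $p$. For $v\in V$, the function $\alpha_p(v)$ is the constant $p(v)$. On the subspace $H_0=\{p:p|_V=0\}$, the form $\alpha_p$ depends linearly on $p$ and vanishes on $T\Sigma$.
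\end{lemma}
\begin{proof}
The abelian group $B=Z(G)\exp V=Z(G)\exp W$ contains $\Gamma$. Suppose $z_k\exp w_k\to1$, with $z_k$ central and $w_k\in W$. Then $1+\ad w_k\to1$, so $w_k\to0$, and eventually $z_k\in Z(G)^0=\exp V_0$. Thus $\exp V$ is open in $B$, and $B$ is closed. Since $\Gamma$ is cocompact in $G$, it is cocompact in $B$, and $\Lambda$ is a lattice.

Let $\|p\|=1$. As $\exp v$ commutes with $\Gamma$, we have $u_p\circ\exp v\in\mathcal L_p$. So $u_p\circ\exp v-u_p$ is a constant. This constant is additive and continuous in $v$, and equals $p(v)$ on $\Lambda$. It therefore equals $p(v)$ on $V$, and differentiation gives $\alpha_p(v)=p(v)$.

If also $p\in H_0$, then $u_p$ is invariant under $\exp V$. Since $g\gamma g^{-1}\in\gamma\exp V$, we get $u_p\circ g\in\mathcal L_p$ for every $g\in G$. So $u_p\circ g-u_p$ is a constant, and these constants form a continuous homomorphism $G\to\R$ extending $p$. Such a homomorphism is trivial on $U$. It is also determined by its restriction to the cocompact subgroup $\Gamma$. This gives the last two assertions.
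\end{proof}

For $v\in V$ put $m(v)=\inf_x|v(x)|$. The Euler characteristic enters again in the next statement.

\begin{proposition}\label{prop:line}
For each nonzero $v\in V$ the infimum $m(v)$ is attained, and there is $p\in H$ with $\|p\|=1$ and $p(v)=m(v)$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item $\min\delta_{\exp v}=m(v)$;
\item if $v$ has constant length, then $v$ is parallel.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $V\cap\mathfrak u=0$, no nonzero field in $V$ is tangent to $\Sigma$ at a point $x\in\Sigma$. Choose a complement $H_1$ of $H_0$ in $H$. For $p\in H_1$, let $\beta_p(x)$ be the covector that equals $p$ on $\{v(x):v\in V\}$ and vanishes on $T_x\Sigma$ and on the orthogonal complement of these two spaces. For $p\in H_0$ put $\beta_p=\alpha_p$, and extend linearly to $H$. By Lemma~\ref{lem:lattice} and \eqref{eq:dim}, $p\mapsto\beta_p(x)$ is an isomorphism from $H$ onto the conormal space of $\Sigma$ at $x$. Thus
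\[
T^*M|_\Sigma\cong H\oplus T^*\Sigma .
\]

If $p\ne0$, no convex combination of $\alpha_p(x)$ and $\beta_p(x)$ vanishes. Indeed, both restrict to $p$ on $V$, and they are equal and nonzero if $p\in H_0$. Consider the section
\[
(p,x)\longmapsto\alpha_p(x)-v^\flat(x)
\]
over $\{\|p\|\le R\}\times\Sigma$. For large $R$, its restriction to the boundary is homotopic through nowhere zero sections to $\alpha_p(x)$, and then to $\beta_p(x)$. It is therefore homotopic in the same way to $(p,\theta(x))$, where $\theta$ is a one-form on $\Sigma$ with nondegenerate zeros. The algebraic number of zeros of this last section is $\pm\chi(\Sigma)\ne0$. So the original section has a zero.

After normalizing $p$, we have $v(x)=|v(x)|\,\xi_p(x)$ at some $x\in\Sigma$. For every $y\in M$,
\[
|v(x)|=p(v)=\langle\xi_p(y),v(y)\rangle\le|v(y)| .
\]
This proves the first assertion. Next, $\delta_{\exp v}\ge u_p\circ\exp v-u_p=m(v)$, while the orbit of $x$ shows that $\delta_{\exp v}(x)\le m(v)$. This proves (i). If $|v|$ is constant, the displayed inequality is always an equality, so $v=m(v)\nabla u_p$. A Killing field that is a gradient is parallel.
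\end{proof}

For $w\in W$ and $\omega\in\R$, define a Hermitian operator on $T_oM\otimes\mathbb C$ by
\[
h_w(\omega)=\omega^2I-2i\omega\,(\nabla w)_o+\tfrac12\bigl(\Hess|w|^2\bigr)_o .
\]
Its determinant is a real polynomial in $(\omega,w)$, homogeneous of degree $2n$. As a polynomial in $\omega$ it is even and monic.

\begin{lemma}\label{lem:res}
Let $w\in W$. Suppose that $\exp w$ is CW, and that $|w|$ is nonconstant and attains its minimum at $o$. Then $\det h_w(2\pi k)=0$ for some positive integer $k$.
\end{lemma}
\begin{proof}
For a loop $y\colon\R/\Z\to M$ put
\[
E(y)=\int_0^1|y'+w(y)|^2\,ds .
\]
This is the energy of the path $c(s)=\exp(sw)y(s)$, which joins $y(0)$ to $\exp(w)y(0)$. By Proposition~\ref{prop:line}, $\delta_{\exp w}\equiv m(w)$. So $\min E=m(w)^2$, and for each $x$ there is a minimizer $y_x$ with $y_x(0)=x$. Take $p$ as in that proposition. The function $u_p$ increases by $m(w)$ along the geodesic $c$ belonging to $y_x$, so $c'(0)=m(w)\xi_p(x)$. In particular $y_x$ is unique, and $y_o$ is the constant loop. By continuity of $\xi_p$, we have $y_x\to y_o$ in $H^1$ as $x\to o$.

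In normal coordinates at $o$, the quadratic term of $E$ at $y_o$ is
\[
q(\eta)=\int_0^1\Bigl(|\eta'|^2+2\langle\eta',\nabla_\eta w\rangle+\tfrac12\Hess|w|^2(\eta,\eta)\Bigr)ds\ \ge0 .
\]
On the Fourier mode $e^{2\pi iks}$ it is given by $h_w(2\pi k)$. If the conclusion fails, these operators are positive definite for all $k\ne0$. Since $h_w(\omega)/\omega^2\to I$, the form $q$ is then $H^1$-coercive on loops of mean zero.

Write a loop near $y_o$ as $\bar y+\eta$, with $\bar y$ constant and $\eta$ of mean zero. The first variation of $E$ at $\bar y$ in the direction $\eta$ vanishes, since it is the integral of a linear expression in $\eta,\eta'$ with constant coefficients. As $E$ is $C^2$ on $H^1$, Taylor's formula gives, for some $c_0>0$,
\[
E(\bar y+\eta)\ge E(\bar y)+c_0\|\eta\|_{H^1}^2\ge m(w)^2+c_0\|\eta\|_{H^1}^2 .
\]
So $y_x$ is constant for $x$ near $o$, and $|w(x)|=m(w)$ there. But $|w|^2$ is real analytic on $M$ and nonconstant, a contradiction.
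\end{proof}

\begin{proposition}\label{prop:euclid}
The manifold $M$ is a Euclidean space.
\end{proposition}
\begin{proof}
\emph{Removing the centre.} The fields in $V_0$ have constant length, so they are parallel and split off a Euclidean factor of $M$. Their dual one-forms are closed and $G$-invariant, and so vanish on $[\g,\g]\supset W$. Thus
\[
\delta_{\exp(v_0+w)}^2=|v_0|^2+\delta_{\exp w}^2\qquad(v_0\in V_0,\ w\in W).
\]
The projection of $\Lambda$ to $W$ therefore contains a lattice $\Lambda'$ of $W$ whose exponentials are CW. Let $L$ be the closure of $\Ad(G)|_W$, a compact group. The CW property is preserved by conjugation and by limits, so $\exp w$ is CW for all $w\in L\Lambda'$.

\emph{The frequency functions.} Suppose that some field in $W$ has nonconstant length. The fields of constant length then form a proper algebraic subset of $W$. For $w\in W$, consider the elements of the orbit $Lw$ whose length at $o$ is least. Let $\hat w$ be the lexicographically largest of them, in a fixed basis. The function $|\hat w|$ attains its minimum at $o$, and it is constant only if $|w|$ is. Let
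\[
2\pi\rho_1(w),\dots,2\pi\rho_n(w)
\]
be the distinct positive roots of $\det h_{\hat w}$ in decreasing order, followed by zeros. Lemma~\ref{lem:res} gives:
\begin{equation}\label{eq:integer}
\text{if $w\in\Lambda'$ has nonconstant length, some $\rho_j(w)$ is a positive integer.}
\end{equation}

The functions $\rho_j$ are $L$-invariant and positively homogeneous of degree one. Compact linear groups are real algebraic, so the $\rho_j$ are semialgebraic by the Tarski--Seidenberg theorem. They are therefore $C^2$ on a dense open cone \cite{BCR}.

Suppose that $\Hess\rho_j$ vanishes on a connected open set. Then $d\rho_j$ is a constant linear form there. By invariance this form vanishes on $[\g,W]=W$, and by homogeneity $\rho_j=0$ on the set. Shrinking an open set once for each $j$, we thus find a field $w_*$ of nonconstant length such that each $\rho_j$ either vanishes near $w_*$ or has nonzero Hessian at $w_*$. Choose $e\in\Lambda'$ on which none of these nonzero Hessians vanishes. On a small open cone $\mathcal O$ around $w_*$, all fields have nonconstant length, and for each $j$
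\begin{equation}\label{eq:second}
\text{either }\ \rho_j\equiv0\quad\text{or}\quad 0<|\partial_e^2\rho_j(w)|\le C/|w| .
\end{equation}
Here $|w|$ denotes a fixed norm on $W$.

\emph{The contradiction.} By van der Waerden's theorem there is $k_0$ such that every colouring of $\{0,\dots,k_0\}$ by $n$ colours contains a monochromatic three-term progression. Take $w\in\Lambda'$ at bounded distance from $tw_*$, with $t$ large. Then $w+[0,k_0]e\subset\mathcal O$. Using \eqref{eq:integer}, colour $k$ by an index $j$ for which $\rho_j(w+ke)$ is a positive integer. Along a monochromatic progression of step $r\le k_0$, the second difference of $\rho_j$ is an integer. It also equals $r^2\partial_e^2\rho_j$ at an intermediate point, which by \eqref{eq:second} is nonzero and $O(1/t)$. This is impossible for large $t$.

\emph{Conclusion.} All fields in $W$, and hence in $V$, are therefore parallel. So $M=V\times M_1$ isometrically, and $G$ preserves this product. The Killing fields of $M_1$ form an ideal of $\g$ that embeds in $\g/V$. The cocompact subgroup $\Gamma$ acts trivially on $\g/V$ by Lemma~\ref{lem:tits}, so $\Ad(G)$ is bounded on $\g/V$. That ideal thus lies in $V$, and is zero. As $M_1$ is homogeneous, it is a point.
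\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:split}.}
On a Riemannian product we have $\delta_{(\gamma_1,\gamma_2)}^2=\delta_{\gamma_1}^2+\delta_{\gamma_2}^2$. So a product isometry is CW exactly when both components are.

We prove (i) by induction on $n$. In the first case of Lemma~\ref{lem:compact}, apply Proposition~\ref{prop:euclid}. In the second, $M'$ is homogeneous and simply connected, with $\chi(M')\ne0$. The image of $\Gamma$ in $\Isom(M')$ is a discrete cocompact CW group, and in particular acts freely. The induction hypothesis applies to it, unless $M'$ is a point, when there is nothing to prove. The Euclidean factor has dimension $b$ by \eqref{eq:dim}.

For (ii), note that $F$ has no Euclidean de Rham factor, so $\Isom(M)=\Isom(\R^b)\times\Isom(F)$. The CW isometries of $\R^b$ are the translations. Since $\chi(F)\ne0$, every element of $\Isom(F)^0$ has a fixed point. The CW group $\Gamma_F$ therefore meets $\Isom(F)^0$ trivially, and is finite. The centralizer of $\Gamma$ is transitive on $M$ exactly when that of $\Gamma_F$ is transitive on $F$. Now use \eqref{eq:central}.
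\qed

\section{Dimension four and proof of Theorem 1.3}

Identify $\SU(2)$ with the unit quaternions, and its Lie algebra with $\R^3$ carrying the standard inner product and the bracket $[u,v]=2u\times v$. After rescaling the coordinate $s$, a left-invariant metric on $\R\times\SU(2)$ has the form
\begin{equation}\label{eq:metric}
ds^2+\langle Q(x^{-1}dx-Y\,ds),\,x^{-1}dx-Y\,ds\rangle ,
\end{equation}
where $Y\in\R^3$ and $Q$ is symmetric and positive definite. Put $A=Q^{-1}$. Along a geodesic $(s(t),x(t))$, let $\sigma=\dot s$ and $\eta=Q(x^{-1}\dot x-\sigma Y)$. The momentum $\Ad(x)\eta$ is conserved. Hence $|\eta|$ is constant, and
\begin{equation}\label{eq:euler}
\dot\eta=2\eta\times(\sigma Y+A\eta).
\end{equation}

Consider an isometry of the form
\begin{equation}\label{eq:gamma}
\gamma(s,x)=(s+\ell,\ axk^{-1}),\qquad \Ad(k)Y=Y,\quad \Ad(k)Q=Q\Ad(k).
\end{equation}
Suppose that $\gamma$ is CW and $a\ne\pm1$. Let $c\colon[0,t_1]\to\R\times\SU(2)$ be a minimizing geodesic from $(0,x)$ to its image. The path $c$ followed by $\gamma c$ minimizes between the midpoints of its two pieces, so it has no corner. Thus $c$ extends to a $\gamma$-invariant geodesic. Its momentum is then fixed by $\Ad(a)$, and we get
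\begin{equation}\label{eq:close}
\eta(t+t_1)=\Ad(k)\eta(t),\qquad \eta(0)\in\R\cdot\Ad(x^{-1})\operatorname{Im}a .
\end{equation}
As $x$ varies, the line on the right runs through all lines in $\R^3$. Taking $Y=0$ and $\ell=0$ gives the same statements for the metric $Q$ on $\SU(2)$.

The identity component of $\Isom(\SU(2),Q)$ is generated by left and right translations \cite{OT}. If $Q$ is not scalar, the left translations form its commutator subgroup, and so are normal in the full isometry group. In that case every isometry is $x\mapsto axk^{-1}$, with $\Ad(k)$ commuting with $Q$.

For finite groups the following lemma is due to Wolf \cite{W21}. We need it without discreteness.

\begin{lemma}\label{lem:sphere}
Every CW group of $(\SU(2),Q)$ has transitive centralizer.
\end{lemma}
\begin{proof}
Let $Q$ be scalar. Orientation reversing isometries have fixed points. The map $x\mapsto axk^{-1}$ is CW only if the conjugacy class of $a$ is equidistant from $k$, that is, if $a=\pm1$ or $k=\pm1$. A group contained in the union of the left and the right translations lies in one of the two, which proves this case.

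Let $Q$ be nonscalar, and suppose that $x\mapsto axk^{-1}$ has constant displacement $\delta$, with $a\ne\pm1$. Let $\Psi$ be the time-one map of the Euler flow $\dot\eta=2\eta\times A\eta$ on the ellipsoid $\langle A\eta,\eta\rangle=\delta^2$. By \eqref{eq:close}, $\Psi$ agrees with $\Ad(k)$ at one point of each antipodal pair. The two maps thus agree on an open set, and by analyticity everywhere. If $A$ has three distinct eigenvalues, the middle axis gives a hyperbolic fixed point of $\Psi$, which a rotation cannot have. If two eigenvalues coincide, $\Psi$ turns each circle of latitude through a nonzero constant multiple of its height, and again is not a rotation. So every CW isometry is a right translation.
\end{proof}

\begin{proposition}\label{prop:hopf}
For every left-invariant metric on $\R\times\SU(2)$, a discrete cocompact CW group $\Gamma$ has transitive centralizer.
\end{proposition}
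\begin{proof}
If $Q$ commutes with all $\Ad(\exp tY)$, the substitution $x=x_1\exp(sY)$ turns \eqref{eq:metric} into a product metric, and Lemma~\ref{lem:sphere} applies. Assume that it does not. Then $Q$ is not scalar, and $\lambda=|Y|>0$.

\emph{The isometries.} Distances differ from $|s-s'|$ by a bounded amount, so $|\sigma|$ has average one along a unit speed line. Since $\sigma^2=1-\langle A\eta,\eta\rangle$ and $|\eta|$ is constant, $\eta=0$ along a line. The lines are therefore the integral curves of $\pm\nabla s$, and every isometry preserves $\nabla s$ up to sign. An isometry $\gamma$ of bounded displacement thus shifts $s$ by a constant $\ell$ and commutes with the flow $(s,x)\mapsto(s+t,x\exp tY)$. It follows that
\[
\gamma(s,x)=(s+\ell,\ axk_s^{-1}),\qquad k_s=\exp(-sY)\,k\exp(sY),
\]
where each $\Ad(k_s)$ commutes with $Q$.

If $\Ad(k)\ne1$, the axes of the rotations $\Ad(k_s)$ all lie in one eigenspace of $Q$. Unless they are parallel to $Y$, they span $Y^\perp$ or $\R^3$, and $Q$ would commute with all rotations about $Y$. The same would follow if $\Ad(k)$ were a rotation about $Y$ with $\Ad(k)^2\ne1$. So $\gamma$ has the form \eqref{eq:gamma}, with $\Ad(k)^2=1$.

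It suffices to show that $a=\pm1$ for every $\gamma\in\Gamma$, since $\Gamma$ then commutes with all left translations. Suppose that some $\gamma_1\in\Gamma$ has $a_1\ne\pm1$. Fix a compact neighbourhood $\mathcal C$ of $a_1$ that avoids $\pm1$, and call $\gamma\in\Gamma$ \emph{admissible} if $a\in\mathcal C$. By cocompactness some $\gamma_0\in\Gamma$ has $\ell_0>0$. Passing to a power, we may take $k_0=1$ and $a_0$ as close to $1$ as we wish. The powers of $a_0$ return arbitrarily close to $1$, so
\begin{equation}\label{eq:adm}
\gamma_1\gamma_0^m\text{ and }\gamma_1\gamma_0^{m+1}\text{ are both admissible for infinitely many }m>0 .
\end{equation}
In what follows $\gamma$ is admissible, $\ell$ is large and $\delta$ is the displacement. The positive constants $c_i$ do not depend on $\gamma$.

\emph{The size of the momentum.} In the coordinates $(s,x_1)$, the metric lies between two products of $ds^2$ with round metrics. So $\delta^2-\ell^2$ is comparable to the squared round distance from $x^{-1}ax$ to $\exp(\ell Y)k$. For suitable $x$, that distance is at least half the diameter of the conjugacy class of $a$. Hence
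\[
c_1/\ell\le\delta-\ell\le c_2/\ell .
\]
Take any unit speed minimizing geodesic from a point $(0,x)$ to its image, and put $r=|\eta|$. We have $\delta-\ell=\int(1-\sigma)\,dt$ and $1-\sigma\ge\frac12\langle A\eta,\eta\rangle$, so $r=O(1/\ell)$. Then $\sigma=1-O(r^2)>0$, and so $\delta-\ell=O(\ell r^2)$. Together these give
\begin{equation}\label{eq:r}
c_3\le\ell r\le c_4 .
\end{equation}

\emph{The period.} Write $\eta=r\nu$ and $\alpha(\nu)=\langle A\nu,\nu\rangle$. On the unit sphere, let $z$ be the height along $Y$ and $\phi$ the longitude. With $s$ as parameter, \eqref{eq:euler} becomes
\[
\frac{d\nu}{ds}=2\nu\times\nabla h_r,\qquad
h_r=\lambda z+\frac{1-\sqrt{1-r^2\alpha}}{r}=\lambda z+\frac r2\alpha+O(r^3).
\]
Put $\varepsilon=r/(2\lambda)$. For $|\zeta|\le3/4$ and small $r$, the level set $h_r=\lambda\zeta$ is a periodic orbit, on which $d\phi/ds=-2\partial_zh_r$. It is the graph
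\[
z=\zeta-\varepsilon\,\alpha(\zeta,\phi)+\tfrac12\varepsilon^2\,\partial_\zeta\bigl(\alpha(\zeta,\phi)^2\bigr)+O(\varepsilon^3),
\]
and this expansion may be differentiated in $\zeta$. Let a bar denote the average over $\phi$. The period of the orbit is
\begin{equation}\label{eq:period}
T=\frac1{2\lambda}\int_0^{2\pi}\frac{\partial z}{\partial\zeta}\,d\phi
=\frac\pi\lambda\Bigl(1-\varepsilon\,\bar\alpha'(\zeta)+\tfrac12\varepsilon^2P(\zeta)+O(\varepsilon^3)\Bigr),
\qquad P=\bigl(\overline{\alpha^2}\bigr)''.
\end{equation}
Here $\bar\alpha(\zeta)=\alpha_0+\kappa\zeta^2$ for constants $\alpha_0,\kappa$, and $\overline{\alpha^2}$ is an even polynomial.

Fix $z_0\in(0,1/2]$. By \eqref{eq:close} we can choose $x$ so that $\nu(0)$ has height $\pm z_0$. Then $\zeta=\pm z_0+O(r)$. Since $\Ad(k)^2=1$, \eqref{eq:close} also gives
\begin{equation}\label{eq:resonance}
2\ell/T\in\Z .
\end{equation}

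\emph{The first order term.} Take admissible elements with $\ell\to\infty$ such that $2\lambda\ell/\pi$ converges modulo $\Z$, say to $\theta$. By \eqref{eq:r} and \eqref{eq:period},
\[
\frac{2\ell}{T}=\frac{2\lambda\ell}{\pi}+\frac{2\kappa\zeta\,\ell r}{\pi}+O(1/\ell).
\]
So for each $z_0$ there is $\tau$ with $c_3\le|\tau|\le c_4$ and $\theta+2\kappa\tau z_0/\pi\in\Z$. Letting $z_0\to0$ gives $\theta\in\Z$. A small positive $z_0$ then gives $\kappa=0$.

\emph{The second order term.} With $\kappa=0$, \eqref{eq:period} yields
\begin{equation}\label{eq:final}
\frac{2\ell}{T}=\frac{2\lambda\ell}{\pi}-\frac{\lambda\ell\varepsilon^2}{\pi}\bigl(P(z_0)+O(1/\ell)\bigr),\qquad 0<\ell\varepsilon^2=O(1/\ell).
\end{equation}
By \eqref{eq:resonance}, the distance from $2\lambda\ell/\pi$ to $\Z$ tends to zero along admissible elements. Applying this to both sequences in \eqref{eq:adm} gives $2\lambda\ell_0/\pi\in\Z$. So $2\lambda\ell/\pi$ is constant modulo $\Z$ along these sequences, and hence is an integer. The last term of \eqref{eq:final} is then an integer tending to zero, which forces $P(z_0)=0$.

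Thus $P\equiv0$, and $\overline{\alpha^2}$ is an affine function of $\zeta$. At the poles it equals $\bar\alpha^2=\alpha_0^2$, so $\overline{\alpha^2}\equiv\bar\alpha^2$. The variance of $\alpha$ on each circle of latitude is therefore zero, and $\alpha\equiv\alpha_0$. Then $Q$ is scalar, a contradiction.
\end{proof}

When $Q$ does not commute with the rotations about $Y$, the field $\nabla s$ is not Killing, so \eqref{eq:metric} has no Euclidean factor. The central translation $s\mapsto s+1$ nevertheless generates a cocompact CW group. So the hypothesis $\chi(M)\ne0$ cannot be dropped from Theorem~\ref{thm:split}.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:four}.}
We use two known results. The conjecture holds when $M$ is symmetric \cite{W62}. A simply connected homogeneous Riemannian manifold of dimension at most four is either symmetric or a Lie group with a left-invariant metric \cite{Sekigawa,BB}.

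\emph{The cases $n-b\in\{0,1,2,4\}$.} By \eqref{eq:dim}, $M$ is homotopy equivalent to a closed simply connected manifold $\Sigma$ of dimension $n-b$. So $n-b\ne1$. If $n-b\in\{0,2,4\}$, then $\chi(\Sigma)>0$ and Theorem~\ref{thm:split} applies. The factor $F$ is a point, or is compact and simply connected of dimension two or four. In the latter case it is not a Lie group, so it is symmetric. Hence $\Gamma_F\backslash F$ and $N$ are homogeneous.

\emph{The case $n\le4$.} Only $n-b=3$ remains, and we may assume that $M$ is a Lie group. It is not contractible, so it is $\SU(2)$ or $\R\times\SU(2)$. Lemma~\ref{lem:sphere}, Proposition~\ref{prop:hopf} and \eqref{eq:central} show that $N$ is homogeneous.

\emph{Counterexamples.} By \cite[Theorem~1.1]{YZ}, with block dimensions $(2,1,1)$, the simply connected normal homogeneous space $\SO(4)/\SO(2)$ has a CW involution with nonhomogeneous quotient. Multiply this quotient by a flat torus of dimension $n-5$. The deck group is again CW, and its centralizer is not transitive on the compact factor. This gives a closed counterexample of dimension $n$ with $b=n-5$.
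\qed

\end{document}
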